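\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem*{lem}{Lemma}
\newtheorem*{prop}{Proposition}
\newtheorem*{cor}{Corollary}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbf K}
\newcommand{\Z}{\mathbf Z}
\newcommand{\N}{\mathbf N}
\newcommand{\g}{\mathfrak g}
\newcommand{\Cx}{\mathcal X}
\newcommand{\Co}{\mathcal O}
\newcommand{\wI}{\widehat I}
\newcommand{\wP}{\widehat P}
\newcommand{\wQ}{\widehat Q}
\newcommand{\bV}{\overline V}
\newcommand{\ep}{\epsilon}

\begin{document}

\title[Coinvariants and filtrations of positive level modules]
{Coinvariants and filtrations of positive level modules of quantum affine algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Let $X(\Lambda)$ be a simple integrable highest weight module of a quantum
affine algebra, and let $L(V)$ be the loop module of a finite dimensional
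module $V$. The product $X(\Lambda)\otimes L(V)$ is in general not a sum of
highest weight modules, even when the corresponding product of crystals is a
union of highest weight crystals. Chari and Greenstein \cite{CG} explained this
by means of a filtration $\Cx_n$, $n\in\Z$. Their main theorem
\cite[Theorem~4]{CG} concerns the natural representation $V$ in types
$A_\ell$, $B_\ell$, $C_\ell$, $D_\ell$. It says that the filtration is
strictly decreasing for every $\Lambda$ of positive level, and it decomposes
$\Cx_n/\Cx_{n+1}$ in the way predicted by the path model. Their proof, the only
one known to us, refines the filtration separately in each type and decides
which steps collapse by repeatedly rewriting a hypothetical relation between
generators. We give a short proof, which replaces that analysis by the
computation of one space of coinvariants.

The argument runs as follows. The highest weights of an integrable module $Y$
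in the category $\Co$ are the weights of $Y/\sum_iF_iY$. For
$Y=X(\Lambda)\otimes L(V)$, which is not in $\Co$, this space is the loop space
of
\[
\bV=V\Big/\sum_iF_i^{\Lambda(\alpha_i^\vee)+1}V .
\]
The \emph{quotients} of $X(\Lambda)\otimes L(V)$ by the $\Cx_n$ do lie in $\Co$,
and so their decomposition can be read off from $\bV$. In
Section~\ref{FIL} this gives $\Cx_n/\Cx_{n+1}$ for general $V$
(Theorem~\ref{general}). In Section~\ref{NAT} we find $\bV$ for the natural
representation and obtain the theorem of Chari and Greenstein
(Theorem~\ref{main}). Apart from the representation theory of
$U_q(\mathfrak{sl}_2)$, we use only the defining relations of $X(\Lambda)$ and
complete reducibility in $\Co$. Drinfeld generators and crystal bases are not
needed, and nothing proved in \cite{CG} is assumed.

The computation of the coinvariants rests on an old idea. It is the dual form
of the multiplicity formula of Parthasarathy, Ranga Rao and Varadarajan
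\cite{PRV}, and of the description of $q$-vertex operators by their leading
terms due to Date, Jimbo and Okado \cite{DJO}. A link with this circle of ideas
is noted in the introduction of \cite{CG}. What we add is that this
computation, applied to the quotients by the $\Cx_n$, determines the whole
associated graded module. Related filtrations, for products of a highest and a
lowest weight module, are obtained by canonical basis methods in \cite{LZ}.

Section~\ref{IRR} is a complement and is not used for Theorem~\ref{main}. There
we reprove, again with Chevalley generators only, two further results of
\cite{CG}: the simplicity of $X(\Lambda)\otimes V$, and the fact that the
filtration either has zero intersection or is trivial, with simple tensor
products in the latter case. The condition $\bV=0$ then becomes an exact
irreducibility criterion. For affine Lie algebras the irreducibility problem
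was first studied by Chari and Pressley \cite{CP}, and a necessary and
sufficient condition was found by Guo and Zhao \cite{GZ}.

\section{Preliminaries}\label{PRE}

\subsection{}\label{roots}
Let $\g$ be a complex simple Lie algebra of rank $\ell$ with simple roots
$\alpha_i$, $i\in I=\{1,\dots,\ell\}$, highest root $\theta$ and weight lattice
$P$. The untwisted affine algebra of $\g$ has simple roots $\alpha_i$,
$i\in\wI=I\cup\{0\}$, where $\alpha_0=\delta-\theta$, and simple reflections
$s_i$. We write $\wP$ for its weight lattice, $\wP^+$ for the dominant weights
and $\wQ^+=\sum_{i\in\wI}\N\alpha_i$, where $0\in\N$. Weights are ordered by
$\wQ^+$. For $\xi\in\wP$ put $\xi_i=\xi(\alpha_i^\vee)$. The \emph{degree} of
$\xi$ is its value $\xi(d)$ on the scaling element, and its \emph{level} is
$\sum_{i\in\wI}a_i^\vee\xi_i$, where the $a_i^\vee>0$ are the dual labels. We
identify $P$ with the weights of level and degree zero. Finally, put
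$\beta_0=-\theta$ and $\beta_i=\alpha_i$ for $i\in I$. Any proper subfamily of
$(\beta_i)_{i\in\wI}$ is linearly independent.

\subsection{}\label{algebra}
Let $\K=\mathbf C(q)$. The quantum affine algebra $U$ is the $\K$-algebra with
generators $E_i,F_i,K_i^{\pm1}$ ($i\in\wI$), $D^{\pm1}$ and the Drinfeld--Jimbo
relations. (In \cite{CG} a central element $C^{1/2}$ is adjoined. It acts by
scalars and can be ignored.) The elements $K_i$ and $D$ are group-like, and the
coproduct and antipode satisfy
\[
\Delta(E_i)=E_i\otimes1+K_i\otimes E_i,\quad
\Delta(F_i)=F_i\otimes K_i^{-1}+1\otimes F_i,\quad S(F_i)=-F_iK_i .
\]
Let $U^+$ and $U^-$ be generated by the $E_i$ and the $F_i$ respectively, and
let $B$ be generated by $U^+$, the $K_i^{\pm1}$ and $D^{\pm1}$. Then $U=U^-B$.
Omitting $D^{\pm1}$ gives the subalgebra $U'$. The subalgebra $U_i$ generated
by $E_i,F_i,K_i^{\pm1}$ is a copy of $U_{q_i}(\mathfrak{sl}_2)$, where
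$q_i=q^{d_i}$ and the $d_i$ symmetrize the Cartan matrix. We grade $U$ by
$\deg E_0=1$ and $\deg F_0=-1$, the other generators having degree $0$.

\subsection{}\label{standard}
All $U$-modules are of type 1: they are direct sums of weight spaces $Y_\xi$,
$\xi\in\wP$, on which $K_i=q_i^{\xi_i}$ and $D=q^{\xi(d)}$. A module is
\emph{integrable} if the $E_i$ and $F_i$ act locally nilpotently. This property
passes to tensor products and subquotients. Call a $\wP$-graded space
\emph{bounded} if its weight spaces are finite dimensional and its weights lie
in finitely many sets $\lambda-\wQ^+$. The category $\Co$ consists of the
bounded $U$-modules. For $\Lambda\in\wP$, let $X(\Lambda)$ be the simple module
with a highest weight vector $v_\Lambda$ of weight $\Lambda$. We use the
following textbook facts; see \cite[3.5.6, 6.2.2, 6.2.3]{L} or
\cite[Chapter~3]{HK}.

\begin{prop}
{\rm(i)} If $\Lambda\in\wP^+$, then $X(\Lambda)$ is integrable, and
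$u\mapsto uv_\Lambda$ induces an isomorphism
$U^-/\sum_{i\in\wI}U^-F_i^{\Lambda_i+1}\cong X(\Lambda)$.

{\rm(ii)} Every integrable module in $\Co$ is a direct sum, possibly infinite,
of modules $X(\nu)$ with $\nu\in\wP^+$.
\end{prop}

\subsection{}\label{loop}
Throughout, $V=\bigoplus_{\mu\in P}V_\mu$ is a finite dimensional $U'$-module
with $K_i=q_i^{\mu_i}$ on $V_\mu$ for all $i\in\wI$. For a vector space $W$ put
$L(W)=W\otimes\K[t,t^{-1}]$. The \emph{loop module} $L(V)$ is the integrable
$U$-module given by
\[
u(vt^r)=(uv)t^{r+\deg u},\qquad D(vt^r)=q^rvt^r
\]
for homogeneous $u\in U'$. Its weight space of weight $\mu+r\delta$ is
$V_\mu t^r$.

\section{The filtration of $X(\Lambda)\otimes L(V)$}\label{FIL}

Fix $\Lambda\in\wP^+$ and a weight vector $v_0\in V$ such that $V=U^+v_0$. For
$n\in\Z$, let $\Cx_n$ be the submodule of $X(\Lambda)\otimes L(V)$ generated by
the vectors $v_\Lambda\otimes v_0t^r$ with $r\ge n$. Let $V^k$ be the span of
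the vectors $uv_0$, where $u\in U^+$ is homogeneous of degree at most $k$. Thus
$V^k=0$ for $k<0$ and $V^k=V$ for large $k$. Let $\bV^k$ be the image of $V^k$
in the $P$-graded space
\[
\bV=V\Big/\sum_{i\in\wI}F_i^{\Lambda_i+1}V .
\]

\begin{thm}\label{general}
We have $X(\Lambda)\otimes L(V)=\bigcup_n\Cx_n$, and for every $n\in\Z$
\[
\Cx_n/\Cx_{n+1}\cong\bigoplus_{\mu\in P,\ k\in\N}
X\bigl(\Lambda+\mu+(n+k)\delta\bigr)^{\oplus\dim(\bV^k/\bV^{k-1})_\mu}.
\]
In particular, the filtration is strictly decreasing if $\bV\ne0$, and all the
$\Cx_n$ are equal if $\bV=0$.
\end{thm}

\subsection{}\label{coinv}
For a $U$-module $Y$, let $H(Y)=Y/\sum_{i\in\wI}F_iY$ be its space of
coinvariants.

\begin{lem}
Let $L$ be a $U$-module.

{\rm(i)} $X(\Lambda)\otimes L=U^-(v_\Lambda\otimes L)$.

{\rm(ii)} The map $w\mapsto v_\Lambda\otimes w$ induces an isomorphism
\[
L\Big/\sum_{i\in\wI}F_i^{\Lambda_i+1}L\ \longrightarrow\ H(X(\Lambda)\otimes L).
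\]
\end{lem}

\begin{proof}
For $x\in X(\Lambda)$ and $w\in L$ we have
\begin{equation}\label{key}
F_i(x\otimes K_iw)=F_ix\otimes w-x\otimes S(F_i)w .
\end{equation}
Hence a $U^-$-submodule which contains $x\otimes L$ also contains
$F_ix\otimes L$. This proves (i).

Make $L$ a right $U^-$-module by $w\cdot u=S(u)w$. The right hand sides of
\eqref{key} span the relations which define a tensor product over $U^-$.
Therefore $H(X(\Lambda)\otimes L)\cong L\otimes_{U^-}X(\Lambda)$. By
Proposition~\ref{standard}(i), this space is $L/\sum_iS(F_i)^{\Lambda_i+1}L$,
with $w\otimes v_\Lambda$ corresponding to $w$. Finally
$S(F_i)^kL=F_i^kL$, because $K_i$ is invertible and commutes with $F_i$ up to a
non-zero scalar.
\end{proof}

\subsection{}\label{quot}
\begin{prop}
Let $L$ be an integrable $U$-module, and let $M\subset L$ be a $B$-submodule
such that $L/M$ is bounded. Then
\[
Y=(X(\Lambda)\otimes L)\big/U(v_\Lambda\otimes M)
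\]
is an integrable module in $\Co$. The multiplicity of $X(\Lambda+\xi)$ in $Y$
is the dimension of the $\xi$-weight space of
$L/(M+\sum_iF_i^{\Lambda_i+1}L)$.
\end{prop}

\begin{proof}
By Lemma~\ref{coinv}(i), $Y$ is generated over $U^-$ by the image of
$v_\Lambda\otimes L$. This image is a quotient of the bounded space
$v_\Lambda\otimes(L/M)$, so $Y$ lies in $\Co$. It is also integrable, and hence
it is a direct sum of modules $X(\nu)$. Since $H(X(\nu))$ is one dimensional
of weight $\nu$, the multiplicity of $X(\nu)$ in $Y$ is $\dim H(Y)_\nu$.

The space $v_\Lambda\otimes M$ is $B$-stable, so
$U(v_\Lambda\otimes M)=U^-(v_\Lambda\otimes M)$. Therefore $H(Y)$ is the
quotient of $H(X(\Lambda)\otimes L)$ by the image of $v_\Lambda\otimes M$. Now
apply Lemma~\ref{coinv}(ii).
\end{proof}

\subsection{}
\begin{proof}[Proof of Theorem~\ref{general}]
Put $T=X(\Lambda)\otimes L(V)$ and
\[
M_n=\sum_{r\ge n}U^+(v_0t^r)=\bigoplus_{r\in\Z}V^{r-n}t^r .
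\]
Then $\Cx_n=U(v_\Lambda\otimes M_n)$. The $M_n$ exhaust $L(V)$, so the $\Cx_n$
exhaust $T$ by Lemma~\ref{coinv}(i). As $V^k=V$ for large $k$, the space
$L(V)/M_n$ is bounded. Moreover
\[
L(V)\Big/\Bigl(M_n+\sum_iF_i^{\Lambda_i+1}L(V)\Bigr)
=\bigoplus_{r\in\Z}(\bV/\bV^{r-n})\,t^r .
\]
By Proposition~\ref{quot}, $T/\Cx_n$ is a direct sum of modules
$X(\Lambda+\mu+r\delta)$, each with multiplicity $\dim(\bV/\bV^{r-n})_\mu$.
Complete reducibility gives
$T/\Cx_{n+1}\cong\Cx_n/\Cx_{n+1}\oplus T/\Cx_n$. Subtracting the
multiplicities and putting $k=r-n$ gives the theorem.
\end{proof}

\section{Structure of $\Cx_n/\Cx_{n+1}$ for the natural representation}\label{NAT}

Let $\g$ be of classical type, and let $V$ be a $U'$-module whose restriction
to $U_q(\g)$ is the natural representation, such as the module
$V(\boldsymbol\varpi)$ of \cite[Section~7]{CG}. Its weight spaces are one
dimensional. In the usual coordinates $\alpha_i=\ep_i-\ep_{i+1}$ for $i<\ell$,
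and $\alpha_\ell$, $\theta$ and the set $\Omega$ of weights of $V$ are as
follows.
\[
\begin{array}{c|ccc}
&\alpha_\ell&\theta&\Omega\\ \hline
A_\ell&\ep_\ell-\ep_{\ell+1}&\ep_1-\ep_{\ell+1}&\ep_1,\dots,\ep_{\ell+1}\\
B_\ell&\ep_\ell&\ep_1+\ep_2&\pm\ep_1,\dots,\pm\ep_\ell,\,0\\
C_\ell&2\ep_\ell&2\ep_1&\pm\ep_1,\dots,\pm\ep_\ell\\
D_\ell&\ep_{\ell-1}+\ep_\ell&\ep_1+\ep_2&\pm\ep_1,\dots,\pm\ep_\ell
\end{array}
\]
Let $v_0$ span the highest weight space $V_{\ep_1}$. For $\mu\in\Omega$ put
\[
n(\mu)=\begin{cases}
0,&\mu=\ep_1,\\
2,&\text{$\mu=-\ep_1$ and $\g$ is of type $B_\ell$ or $D_\ell$},\\
1,&\text{otherwise.}
\end{cases}
\]
This is the function $n$ used in \cite[Section~7]{CG}. Let $\Omega_\Lambda$ be
the set of $\mu\in\Omega$ such that $\Lambda+\mu\in\wP^+$, except that $\mu=0$
is omitted when $\g$ is of type $B_\ell$ and $\Lambda_\ell=0$.

\begin{thm}[{\cite[Theorem~4]{CG}}]\label{main}
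Let $\Lambda\in\wP^+\setminus\Z\delta$. The submodules
$\Cx_n=U(v_\Lambda\otimes v_0t^n)$, $n\in\Z$, form a strictly decreasing
filtration of $X(\Lambda)\otimes L(V)$, and
\[
\Cx_n/\Cx_{n+1}\cong\bigoplus_{\mu\in\Omega_\Lambda}
X\bigl(\Lambda+\mu+(n+n(\mu))\delta\bigr).
\]
\end{thm}

To apply Theorem~\ref{general}, we have to find the spaces $V^k$ and $\bV$.

\subsection{}\label{strings}
For $\mu\in\Omega$ and $i\in\wI$, the $U_i$-module
$\bigoplus_{k\in\Z}V_{\mu+k\beta_i}$ is simple, because the eigenvalues of
$K_i$ on it have multiplicity one and their exponents have the same parity.
Hence
\begin{equation}\label{move}
E_i^kV_\mu=V_{\mu+k\beta_i},\qquad F_i^kV_{\mu+k\beta_i}=V_\mu
\qquad\text{if $k\ge0$ and $\mu,\ \mu+k\beta_i\in\Omega$.}
\end{equation}

Now $E_0v_0$ has weight $\ep_1-\theta$. In types $A_\ell$ and $C_\ell$ this is
the lowest weight, and from it the $E_i$, $i\in I$, reach all of $\Omega$. In
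types $B_\ell$ and $D_\ell$ it is $-\ep_2$, and from it they reach exactly
$\Omega\setminus\{-\ep_1\}$. A second application of $E_0$ then gives
$-\ep_1=\ep_2-\theta$. It follows that $V=U^+v_0$ and
\begin{equation}\label{Vk}
V^k=\bigoplus_{n(\mu)\le k}V_\mu .
\end{equation}
In every type we return to $\ep_1$ after using $E_0$ once, so
$v_0t^{r+1}\in U^+(v_0t^r)$. Thus the modules $\Cx_n$ of Theorem~\ref{main} are
those of Section~\ref{FIL}.

\subsection{}\label{survive}
\begin{lem}
The weights of $\bV$ are exactly the elements of $\Omega_\Lambda$. If
$\Lambda\notin\Z\delta$, then $\Omega_\Lambda$ is not empty.
\end{lem}

\begin{proof}
Let $p_i(\mu)$ be the largest $k$ such that $\mu+k\beta_i\in\Omega$. By
\eqref{move}, the line $V_\mu$ survives in $\bV$ if and only if
\begin{equation}\label{dom}
p_i(\mu)\le\Lambda_i\qquad\text{for all $i\in\wI$.}
\end{equation}
The table shows that a $\beta_i$-string in $\Omega$ has at most two elements,
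with one exception: the $\beta_\ell$-string $-\ep_\ell,0,\ep_\ell$ in type
$B_\ell$. So $\mu$ is an end of its string, and $p_i(\mu)=\max(0,-\mu_i)$,
except that $p_\ell(0)=1$ in type $B_\ell$. Therefore \eqref{dom} says
precisely that $\mu\in\Omega_\Lambda$.

Let $\Lambda\notin\Z\delta$. If $\g$ is of type $B_\ell$ and $\Lambda_\ell>0$,
then $0\in\Omega_\Lambda$. In all other cases $p_i(\mu)\le1\le\Lambda_i$ for
all $\mu\in\Omega$ and all $i$ outside $J=\{j\in\wI:\Lambda_j=0\}$. Since
$J\ne\wI$, some real linear form is positive on all the $\beta_j$, $j\in J$. A
weight $\mu\in\Omega$ which maximizes this form has $p_j(\mu)=0$ for $j\in J$,
and so satisfies \eqref{dom}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By \eqref{Vk} and the Lemma, $(\bV^k/\bV^{k-1})_\mu$ is one dimensional if
$\mu\in\Omega_\Lambda$ and $k=n(\mu)$, and is zero otherwise. Also $\bV\ne0$.
Now apply Theorem~\ref{general}.
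\end{proof}

\begin{rem}
The inequalities \eqref{dom} are also the condition, given by the tensor product
rule for crystals, for the highest element of the crystal of $X(\Lambda)$
tensored with the element of weight $\mu$ of the crystal of $V$ to be a highest
weight element. This accounts for the agreement with the path model observed
in \cite{CG}.
\end{rem}

\section{Irreducibility of $X(\Lambda)\otimes V$ and of $X(\Lambda)\otimes L(V)$}\label{IRR}

In this section $\g$ is arbitrary and $V$ is simple. By Corollary~\ref{borel}
below, any non-zero weight vector of $V$ can serve as $v_0$. The module
$L=L(V)$ is a finite direct sum of simple submodules \cite{CG0}; our statement
concerns these summands.

\begin{thm}\label{irr}
{\rm(i)} For every $\Lambda\in\wP$, the $U'$-module $X(\Lambda)\otimes V$ is
simple.

{\rm(ii)} Let $\Lambda\in\wP^+$ and $\dim V>1$, and let $L^\circ$ be a simple
direct summand of $L$. If $\bV=0$, then $X(\Lambda)\otimes L^\circ$ is simple.
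If $\bV\ne0$, then it is reducible and $\bigcap_n\Cx_n=0$.
\end{thm}

Part (i) is \cite[Theorem~1]{CG}, and (ii) makes the alternative of
\cite[Proposition~4.8]{CG} explicit. We use three elementary facts.
\begin{enumerate}
\item[(a)] If $\xi\notin\Z\delta$ has level zero, then the integers $\xi_i$,
$i\in\wI$, take both positive and negative values.
\item[(b)] If $Z$ is a $\wP$-graded $U_i$-submodule of an integrable module and
$k=\xi_i\ge0$, then $E_i^k\colon Z_{s_i\xi}\to Z_\xi$ is bijective.
\item[(c)] A vector of $X(\Lambda)$ killed by all the $E_i$ is a multiple of
$v_\Lambda$.
\end{enumerate}
For a $B$-submodule $M\subset L$, let $M_{\ge r}$ be the sum of its weight
spaces of degree at least $r$. This is again a $B$-submodule.

\subsection{}\label{borel}
An \emph{$i$-string} of $L$ is a subspace $\bigoplus_{k\in\Z}L_{\xi+k\alpha_i}$.
It is a finite dimensional $U_i$-module.

\begin{lem}
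Let $M\subset L$ be a $B$-submodule and let $i\in\wI$. Then $M\cap Z$ is
$F_i$-stable for all but finitely many $i$-strings $Z$.
\end{lem}

\begin{proof}
Put $m(\xi)=\dim M_\xi$. By (b), $m(\xi)\ge m(s_i\xi)$ whenever $\xi_i>0$.
All weights of $L$ have level zero, so for every $r$
\[
\sum_{i\in\wI}a_i^\vee\sum_{|\xi(d)|\le r}m(\xi)\,\xi_i=0 .
\]
In the $i$th inner sum, pair $\xi$ with $s_i\xi$. A pair with $\xi_i>0$
contributes the non-negative integer $\xi_i(m(\xi)-m(s_i\xi))$. The unpaired
weights have degree within a bounded distance of $\pm r$, so their total
contribution is bounded independently of $r$. Letting $r$ grow, we see that
$m(\xi)=m(s_i\xi)$ for all but finitely many $\xi$.

It remains to show that an $E_i$-stable graded subspace $W$ of a finite
dimensional $U_i$-module is a submodule if its character is symmetric. Let
$w\in W$ be a non-zero vector with the lowest $K_i$-eigenvalue $q_i^{-k}$
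occurring in $W$. By symmetry $k\ge0$ and $E_i^{k+1}w=0$, whence $F_iw=0$. So
the vectors $E_i^jw$ span a submodule contained in $W$. Factor it out and use
induction on $\dim W$.
\end{proof}

The first assertion of the next statement is known; see \cite{BT,Bo}.

\begin{cor}
We have $U^+v=V$ for every non-zero weight vector $v\in V$. If $\dim V>1$ and
$M\ne0$ is a $B$-submodule of $L$, then $M_{\ge r}\ne0$ for all $r$.
\end{cor}

\begin{proof}
The $B$-submodule $L(U^+v)$ is stable under $t^{\pm1}$, so by the Lemma it is
stable under all the $F_i$. Hence $U^+v$ is a $U'$-submodule, and it equals $V$.

If $\dim V>1$, then $V$ has a non-zero weight, so by the first part $M$ has a
weight $\xi\notin\Z\delta$. By (a) and (b), some $s_i\xi>\xi$ is again such a
weight of $M$. Iterating, we get an infinite increasing sequence of weights.
Their degrees are unbounded, since $L$ has finitely many weights of each degree.
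\end{proof}

\subsection{}\label{meets}
\begin{prop}
Let $\Lambda\in\wP$ and $\dim V>1$. Every non-zero submodule $N$ of
$X(\Lambda)\otimes L$ has non-zero intersection with $v_\Lambda\otimes L$.
\end{prop}

\begin{proof}
The module $X(\Lambda)$ is a union of finite dimensional $B$-submodules. Choose
one, $Y$, of least dimension such that $N\cap(Y\otimes L)\ne0$. If $\nu$ is a
minimal weight of $Y$, then $Y$ has a one dimensional quotient $\K_\nu$ of
weight $\nu$. By the choice of $Y$, the $B$-module $N\cap(Y\otimes L)$ embeds
in $\K_\nu\otimes L$. Its image is $\K_\nu\otimes M$ for a non-zero
$B$-submodule $M\subset L$. Let $\phi\colon\K_\nu\otimes M\to N\cap(Y\otimes L)$
be the inverse isomorphism.

Let $L^\vee=\bigoplus_\xi(L_\xi)^*$, with $(uf)(w)=f(S^{-1}(u)w)$. This module
is integrable, its weights have level zero, and the evaluation
$L\otimes L^\vee\to\K$ is a homomorphism. Applying $\phi$ and then evaluating
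gives a homomorphism of $B$-modules
\[
\psi\colon\K_\nu\otimes M\otimes L^\vee\longrightarrow Y .
\]
The $B$-submodule $Y^{(r)}=\psi(\K_\nu\otimes M_{\ge r}\otimes L^\vee)$ satisfies
$\phi(\K_\nu\otimes M_{\ge r})\subset Y^{(r)}\otimes L$, and $M_{\ge r}\ne0$ by
Corollary~\ref{borel}. The choice of $Y$ therefore forces $Y^{(r)}=Y$ for all
$r$.

Suppose that $Y$ has a weight $\nu+\xi$ with $\xi\notin\Z\delta$, and take
$\xi$ minimal. It has level zero, so by (a) there is an $i$ with $k=\xi_i>0$. By
Lemma~\ref{borel}, there is a graded $U_i$-submodule $M'$ of $L$ with
$M_{\ge r}\subset M'\subset M$ for large $r$. Then $\psi$ maps
$\K_\nu\otimes M'\otimes L^\vee$ onto $Y$, and (b) applied to $M'\otimes L^\vee$
gives $Y_{\nu+\xi}=E_i^kY_{\nu+s_i\xi}$. So $\nu+s_i\xi$ is a weight of $Y$,
contrary to the minimality of $\xi$. Thus all weights of $Y$ lie in
$\nu+\Z\delta$. Hence the $E_i$ kill $Y$, and $Y=\K v_\Lambda$ by (c).
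\end{proof}

\subsection{}
\begin{proof}[Proof of Theorem~\ref{irr}]
(i) Let $N\ne0$ be a $U'$-submodule of $X(\Lambda)\otimes V$. We claim that it
contains $v_\Lambda\otimes v$ for some non-zero weight vector $v$. If
$\dim V=1$, then $N$ contains a non-zero vector killed by all the $E_i$, and
(c) applies. Otherwise, let $\widetilde N$ be the span of those weight vectors
of $X(\Lambda)\otimes L$ which specialize into $N$ at $t=1$. This is a
$U$-submodule. It is non-zero, because a common eigenvector of the $K_i$ in $N$
lifts to a weight vector of degree $0$ on inserting suitable powers of $t$. The
claim follows by applying Proposition~\ref{meets} to $\widetilde N$. Now
$v_\Lambda\otimes V\subset N$ by Corollary~\ref{borel}. The proof of
Lemma~\ref{coinv}(i), which needs neither $D$ nor the dominance of $\Lambda$,
gives $N=X(\Lambda)\otimes V$.

(ii) Suppose that $\bV=0$, and let $N\ne0$ be a submodule of
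$X(\Lambda)\otimes L^\circ$. By Proposition~\ref{meets}, the $B$-submodule
$M=\{w\in L^\circ:v_\Lambda\otimes w\in N\}$ is non-zero. By
Lemma~\ref{borel}, choose $r$ such that $F_iM_{\ge r}\subset M$ for all $i$. As
$L^\circ$ is simple and $M_{\ge r}\ne0$, we have $L^\circ=U^-M_{\ge r}$. No
$F_i$ raises the degree, so $L^\circ_{\ge r}\subset M$, and $L^\circ/M$ is
bounded. Also $L^\circ=\sum_iF_i^{\Lambda_i+1}L^\circ$, because the same holds
for $L$. Proposition~\ref{quot} now gives
$X(\Lambda)\otimes L^\circ=U(v_\Lambda\otimes M)\subset N$.

Suppose that $\bV\ne0$, and put $N=\bigcap_n\Cx_n$. Since $t\Cx_n=\Cx_{n+1}$, we
have $tN=N$. If $N\ne0$, then by Proposition~\ref{meets} it contains
$v_\Lambda\otimes vt^r$ for some non-zero weight vector $v$ and all $r$. It then
contains $v_\Lambda\otimes L$, so it is the whole tensor product. This
contradicts Theorem~\ref{general}, and hence $N=0$. Finally, if
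$X(\Lambda)\otimes L^\circ$ were simple, it would embed in some
$(X(\Lambda)\otimes L)/\Cx_n$, which lies in $\Co$. This is impossible, since
$L^\circ_{\ge r}\ne0$ for all $r$.
\end{proof}

\begin{rem}
Let $\lambda$ be the highest weight of $V$, and suppose that
$\Lambda_0\ge\lambda(\theta^\vee)$. Then no $\lambda+(\Lambda_i+1)\beta_i$ is a
weight of $V$. This is clear for $i\in I$, and for $i=0$ it follows by
reflecting in $\theta$. Hence $\bV_\lambda\ne0$, and Theorem~\ref{irr}(ii) gives
the reducibility criterion \cite[Theorem~3]{CG} under a weaker hypothesis.
\end{rem}

\section*{List of notations}

\noindent
\begin{tabular}{p{1.7in}l}
$I$, $\wI$, $P$, $\wP$, $\wP^+$, $\xi_i$, $\beta_i$&\ref{roots}\\
$\K$, $U$, $U'$, $U^\pm$, $B$, $U_i$&\ref{algebra}\\
$\Co$, $X(\Lambda)$, $v_\Lambda$&\ref{standard}\\
$V$, $L(V)$&\ref{loop}
\end{tabular}
\hfill
\begin{tabular}{p{1.3in}l}
$\Cx_n$, $V^k$, $\bV$, $\bV^k$&\S\ref{FIL}\\
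$H(Y)$&\ref{coinv}\\
$\Omega$, $\Omega_\Lambda$, $n(\mu)$&\S\ref{NAT}\\
$M_{\ge r}$&\S\ref{IRR}
\end{tabular}

\end{document}
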